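\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\P{\mathbb P}
\def\L{\Lambda}\def\HH{\mathcal H}\def\Sec{\mathcal S}\def\RR{\mathcal R}\def\l{\mathfrak l}
\def\MW{\operatorname{MW}}\def\Mod{\operatorname{Mod}}\def\Ob{\operatorname{Ob}}
\def\NL{\operatorname{NL}}\def\rk{\operatorname{rk}}\def\conj{\operatorname{conj}}
\def\Im{\operatorname{Im}}\def\Ker{\operatorname{Ker}}\def\Coker{\operatorname{Coker}}
\def\tr{\operatorname{tr}}\def\codim{\operatorname{codim}}
\let\ge\geqslant\let\le\leqslant\let\sm\smallsetminus

\title[The real Mordell-Weil group in arbitrary genus]{The real Mordell-Weil group of elliptic surfaces of arbitrary geometric genus}
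\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For rational elliptic surfaces with irreducible fibers, Finashin and Kharlamov computed the representation of the real Mordell-Weil group in the mapping class group of the real locus. We study this representation for all real Jacobian elliptic surfaces over $\P^1$. It extends to the group of equivariant smooth sections, and we find the cokernel and the rank of the kernel of the extension. This settles the rational case for arbitrary singular fibers. For $p_g\ge1$ and irreducible fibers, we classify the representations that occur for uncountably many surfaces in every open set of parameters, and we determine which mapping classes become algebraic under arbitrarily small deformations of any given surface.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $f:X\to\P^1$ is a real, non-singular, relatively minimal elliptic surface with a real zero section $L$ and at least one singular fiber. We put $d=\chi(\mathcal O_X)=p_g+1$, so that $X$ is rational for $d=1$ and a K3 surface for $d=2$. Further conventions are collected in Section \ref{conventions}.

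\subsection{Prologue}
Translations by smooth sections of $f_\R:X_\R\to\P^1_\R$ form an abelian subgroup $\Mod^s(X_\R)$ of $\Mod(X_\R)=\pi_0\operatorname{Diff}(X_\R)$. Real algebraic sections thus give a homomorphism
$$\Phi:\MW_\R(X)\to\Mod^s(X_\R).$$
Finashin and Kharlamov \cite[Theorem 1.3.3]{FK} found its image and kernel when $X$ is rational and all fibers are irreducible. Their proof goes through the eleven deformation classes of real del Pezzo surfaces of degree 1. The cokernel turns out to be $\Z/2$ for two classes, $\Z$ for one, and zero for the rest. They also point out \cite[Section 10.5]{FK} an obstacle to going further: for $p_g>0$ the Mordell-Weil group jumps under deformation.

We separate the problem into two parts. The topological part concerns the real counterpart of the smooth Mordell-Weil group of Farb and Looijenga \cite{FL}, which was computed for arbitrary fibers by Morariu \cite{Mo}. The other part asks which smooth sections can be made algebraic. Over $\C$, density of surfaces with many sections was proved by Cox \cite{C} and Park \cite{P}, and a real density criterion for Noether-Lefschetz loci is due to Benoist \cite{Be}. Here we prescribe the whole representation $\Phi$ and obtain conditions that are both necessary and sufficient.

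\subsection{On the topological side}
Let $\L$ be the group of $\conj$-equivariant smooth sections of $f$, taken up to equivariant homotopy. Restriction to the real locus defines
$$\Psi:\L\to\Mod^s(X_\R),\qquad K=\Ker\Psi,\qquad k=\rk K.$$

For a regular value $t\in\P^1_\R$, let $a_t$ be the component of the real fiber that meets $L$. Call a point of $\P^1_\R$ a {\it break} if its fiber is additive or split multiplicative (that is, of type $I_n$ with real nodes and real branches). Take real $t',t''$ close to a break on its two sides, and orient $a_{t'},a_{t''}$ by a local coorientation of $L_\R$. The break is {\it removable} if these circles bound an annulus in $X_\R$ containing the arc of $L_\R$ over $[t',t'']$.

Let $X^+$ be the part of $X$ over the open upper half-plane. Pushing the circles $a_t$ into $X^+$, we define
$$\Ob(X)=H_1(X^+;\Z)\big/\big\langle\,[a_{t''}]-[a_{t'}]\ \text{ for all removable breaks}\,\big\rangle .$$
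This is an explicit quotient of $\Z^2$, since $H_1(X^+)$ is the homology of a fiber modulo the vanishing cycles of the upper half-plane. Let $c$ be the number of singular fibers in $X^+$, the additive ones being counted twice, and let $\nu$ be $c$ plus the number of removable breaks. Put $\epsilon=1$ if the component $Y\supset L_\R$ of $X_\R$ is a torus, and $\epsilon=0$ otherwise.

\begin{theorem}\label{general}
For any $d$ and any singular fibers, $\MW_\R(X)$ embeds in $\L$, the map $\Psi$ extends $\Phi$, and
$$\Coker\Psi\cong\Ob(X),\qquad k=\nu-2+\rk\Ob(X)-\epsilon .$$
If $X$ is rational, then $\MW_\R(X)=\L$, $\Coker\Phi\cong\Ob(X)$, and $\Ker\Phi\cong\Z^k$.
\end{theorem}

Suppose now that all fibers are irreducible. If every real fiber is smooth and has two components, we call $X$ {\it hyperbolic} and put $p=q=0$. Otherwise, the two-component smooth fibers lie over finitely many intervals, each bounded by two nodal fibers. Such an interval is a {\it handle} if both nodes are split, a {\it sphere} if both are solitary, and a {\it zigzag} in the remaining case. If there are $p$ handles and $q$ spheres, then $X_\R=Y\sqcup qS^2$ and $\chi(Y)=-2p$. Let $w$ be the product, in their order along $\P^1_\R$, of the matrices
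$$\begin{pmatrix}1&0\\-2&1\end{pmatrix}\text{ for each handle},\qquad
\begin{pmatrix}1&2\\0&1\end{pmatrix}\text{ for each sphere}.$$

\begin{theorem}\label{cyclic}
If all fibers are irreducible, then $\nu=6d-p-q$ and $\Ob(X)\cong\Z/n$, where $n\ge0$ is a deformation invariant. Moreover:
\begin{enumerate}
\item If $p+q<2d$, then $n=1$, that is, $\Psi$ is surjective.
\item If $n=0$, then $p=q=d$. Surfaces with $n=0$ exist for every $d$, so the bound in {\rm(1)} is sharp.
\item $n^2$ divides $2-(-1)^d\tr w$. For $M$-surfaces, that is, for $p+q=6d-2$, these two numbers are equal and $\Psi$ is injective.
\end{enumerate}
\end{theorem}

For $d=1$ we get $k=4-p-q+\rk\Ob(X)$, in agreement with \cite{FK}.

\subsection{On the Mordell-Weil side}
Assume that $p_g\ge1$ and all fibers are irreducible. Write $X$ as $y^2=x^3+A(t)x+B(t)$, and let $U$ be a small ball around $u_0=(A,B)$ in the space of pairs of real polynomials of degrees at most $4d$ and $6d$. The real loci of the surfaces $X_u$, $u\in U$, are identified with $X_\R$ up to isotopy, so we have homomorphisms $\Phi_u:\MW_\R(X_u)\to\Mod(X_\R)$.

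We say that $X_u$ {\it realizes} a homomorphism $\varphi:\Z^r\to\Mod(X_\R)$ if some isomorphism $\Z^r\cong\MW_\R(X_u)$ turns $\varphi$ into $\Phi_u$. We call $\varphi$ {\it ubiquitous} if every non-empty open subset of $U$ contains uncountably many pairwise non-isomorphic surfaces realizing it. The following is our main result.

\begin{theorem}\label{main}
A homomorphism $\varphi:\Z^r\to\Mod(X_\R)$, $r\ge1$, is ubiquitous if and only if
\begin{enumerate}
\item[(i)] $\varphi=\Psi\circ\iota$ for a primitive embedding $\iota:\Z^r\to\L$;
\item[(ii)] $\max(1,\rk\Ker\varphi)\le k-p_g$;
\item[(iii)] $r\le10+7/p_g$.
\end{enumerate}
The set of surfaces realizing $\varphi$ is empty if {\rm(i)} fails, and nowhere dense if {\rm(ii)} fails. If {\rm(iii)} fails, it becomes nowhere dense after removing countably many isomorphism classes.
\end{theorem}

\begin{cor}\label{images}
{\rm(1)} For a non-trivial $g\in\Mod^s(X_\R)$, the set $\{u\,|\,g\in\Im\Phi_u\}$ is empty if $g$ has non-zero class in $\Ob(X)$. Otherwise, it is dense if $k>p_g$ and nowhere dense if $k\le p_g$.

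{\rm(2)} If $p\le4$ and $p+q<2d$, then $\Im\Phi_u=\Mod^s(X_\R)$ for a dense set of $u$.

{\rm(3)} If $X$ is a K3 surface and $k\ge2$, then $\Im\Phi_u=\Im\Psi$ for a dense set of $u$.
\end{cor}

For a single mapping class there is also an answer with no exceptional set of surfaces. It uses the embedding $\L\subset H^2(X;\Z)$ of Lemma \ref{Lambda}.

\begin{theorem}\label{pointwise}
Consider the classes $g$ such that $g\in\Im\Phi_u$ for some $u$ in every neighborhood of $u_0$. They form the group $\Im\Psi$ if the real span of $K$ contains a non-zero class of type $(1,1)$ on $X$, and the group $\Im\Phi$ otherwise.
\end{theorem}

\subsection{Plan of the paper}
Section \ref{prelim} describes $\L$ and the obstruction to extending a section from $\P^1_\R$ to $\P^1$. In Section \ref{mapping} we pass from sections to mapping classes and prove Theorem \ref{general}. Section \ref{monodromy} derives Theorem \ref{cyclic} from a relation in $\operatorname{SL}(2,\Z)$. The results on algebraic sections are proved in Sections \ref{periods} and \ref{individual}. The concluding remarks contain examples and indicate what remains open.

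\subsection{Notation and conventions}\label{conventions}
For standard facts on elliptic surfaces, see \cite{SS}. The set $X^\#$ of regular points of $f$ is a family of abelian groups acting on $X$. Sections always take values in $X^\#$, and their homotopies are homotopies through sections. Continuous sections and homotopies can be smoothed, equivariantly if needed, and we do so without comment.

Let $\l\cong\mathcal O(-d)$ be the normal bundle of $L$, and $\HH$ the sheaf of periods, that is, the kernel of $\exp:\l\to X^\#$. The stalks of $\HH$ have rank $2$, $1$, $0$ at smooth, multiplicative, and additive fibers respectively. Their real counterparts on $\P^1_\R$ are $\l_\R$ and $\HH_\R$. The sheaf $\HH_\R$ vanishes at the breaks and is locally constant of rank $1$ elsewhere.

We denote by $F$ a smooth fiber, by $\Sec$ the group of homotopy classes of sections of $f_\R$, and by $\R\L$, $\R K$ the real vector spaces spanned by $\L$, $K$.

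\section{Preliminaries}\label{prelim}
\subsection{Equivariant sections}\label{equivariant}
A section close to zero has the form $\exp\xi$. Subdividing a homotopy, we see that a section of $f$ or $f_\R$ is homotopic to zero if and only if it has this form. Hence the sections with values in the identity components of the fibers give the groups $H^1(\P^1;\HH)$ and $\Sec^0=H^1(\P^1_\R;\HH_\R)\subset\Sec$.

\begin{lemma}\label{Lambda}
{\rm(1)} $\MW_\R(X)$ is the kernel of a homomorphism $\L\to H^1(\P^1;\l)$. In particular, $\MW_\R(X)=\L$ if $d=1$.

{\rm(2)} $\rk\L=c-2+\#\{\text{breaks}\}$.

{\rm(3)} If all fibers are irreducible and $V=\langle F,L\rangle^\perp\subset H^2(X;\Z)$, then $\L=V\cap\Ker(1+\conj^*)$ and $\MW_\R(X)=\L\cap H^{1,1}(X)$.
\end{lemma}

\begin{proof}
Locally, a smooth section $\sigma$ is the sum of a holomorphic section and some $\exp\xi$. The forms $\bar\partial\xi$ glue to an $\l$-valued form $\bar\partial\sigma$. Its class vanishes if and only if $\sigma-\exp\xi$ is holomorphic for a global $\xi$. Such a $\xi$ is unique because $H^0(\l)=0$, so it is equivariant whenever $\sigma$ is. This gives (1).

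Let $\Gamma$ be the group of homotopy classes of all smooth sections of $f$. By the same uniqueness, $\L\to\Gamma^{\conj}$ is injective. It is also surjective: if $\bar\sigma-\sigma=\exp\xi$, then $\bar\xi=-\xi$, and $\sigma+\exp(\xi/2)$ is equivariant.

The subgroup $H^1(\HH)\subset\Gamma$ has finite index. So $\L\otimes\Q$ is the first cohomology of the sheaf of invariants of $\HH\otimes\Q$ on the disc $\P^1/\conj$. The other cohomology groups vanish, since $\HH\otimes\Q\cong R^1f_*\Q$ and $b_1(X)=b_3(X)=0$. The interior of the disc contributes $2-c$ to the Euler characteristic, and its boundary contributes $-\#\{\text{breaks}\}$. This gives (2).

If the fibers are irreducible, then $\Gamma=H^1(\HH)$, and $\HH\to\l$ is the natural map $R^1f_*(2\pi i\Z)\to R^1f_*\mathcal O_X$. The Leray spectral sequence identifies $H^1(\HH)\to H^1(\l)$ with $2\pi iV\to H^2(X;\mathcal O_X)$. Up to sign, this is the map used in (1), and (3) follows.
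\end{proof}

For a regular $t\in\P^1_\R$ and an orientation of $a_t$, let $s_t\in\Sec^0$ be the section that winds once around $a_t$ near $t$ and is zero elsewhere. If there are breaks, $\Sec^0$ is free abelian, with one generator $s_t$ for each arc between consecutive breaks. If there are none, it has one generator and the relation $s_t=(-1)^ds_t$, since $\l_\R$ is orientable exactly for even $d$.

\subsection{Extending sections from the real line}
The next lemma is a variant of the extension criterion in \cite{Mo}.

\begin{lemma}\label{disc}
Let $D\subset\P^1$ be a closed disc with no singular values on $\partial D$. The class in $H_1(f^{-1}D)$ of a section over $\partial D$ depends additively on the section. It vanishes if and only if the section extends over $D$.
\end{lemma}

\begin{proof}
Let $H=H_1(F)$ for a fiber over $\partial D$, and let $\mu$ be the monodromy along $\partial D$. The homotopy classes of sections over $\partial D$ form the group $H/(\mu-1)H$, where $\gamma\in H$ corresponds to the zero section with the loop $\gamma$ inserted. On the other hand, $H_1(f^{-1}D)=H/\sum N_i$, where $N_i$ is the kernel of specialization to the $i$-th singular fiber. The map in question is the natural projection.

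It remains to extend the section given by $\gamma\in N_i$. Extending by zero outside a subdisc, we may assume that $D$ contains only one singular value. For every Kodaira type, $N_i$ is then the saturation of $(\mu-1)H$, so $j\gamma=(\mu-1)\delta$ with $j>0$ and $\delta\in H$. The torsion point $\delta/j$ is invariant under monodromy. It defines a holomorphic section over the punctured disc with boundary class $\pm\gamma$. Being a branch of an algebraic curve, this section extends across the puncture.
\end{proof}

Given a section of $f_\R$, extend it to a collar of $\P^1_\R$ in the upper half-plane and take the class of its restriction to the inner boundary of the collar. This defines a homomorphism $o:\Sec\to H_1(X^+)$ with $o(s_t)=[a_t]$.

\begin{proposition}\label{exact}
The sequence $\L\to\Sec\xrightarrow{\,o\,}H_1(X^+)\to0$ is exact.
\end{proposition}

\begin{proof}
By Lemma \ref{disc}, $o(l)=0$ if and only if $l$ extends over the upper half-plane. By reflection, this is equivalent to the existence of an equivariant extension.

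To prove surjectivity, choose a small disc $D$ of regular values in the upper half-plane, and a section over $\partial D$ representing a given $\gamma\in H_1(F)$. The quotient of $H_1(F)$ by all the vanishing cycles is $H_1(X)=0$. So Lemma \ref{disc} extends this section to a section $\sigma$ over the complement of $D$. The sum $\sigma+\bar\sigma$ is real over $\P^1_\R$. Since $\bar\sigma$ is defined over the whole upper half-plane, $o(\sigma+\bar\sigma)$ is the image of $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{mapping}
\subsection{From sections to mapping classes}
Let $\RR\subset\Sec^0$ be generated by the differences $s_{t''}-s_{t'}$ at the removable breaks, and let $b$ be the number of non-removable breaks. If $b>0$, then $\Sec^0/\RR$ is freely generated by $s_{t_1},\dots,s_{t_b}$, with one $t_i$ on each arc between consecutive non-removable breaks. If $b=0$, it is $\Z$ for even $d$ and $\Z/2$ for odd $d$.

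\begin{proposition}\label{kernel}
$\Mod^s(X_\R)=\Sec/\RR$, and this group has rank $b+\epsilon$.
\end{proposition}

\begin{proof}
Translation by $s_t$ is a product of Dehn twists about the components of the real fiber over $t$. At a removable break, the twists about $a_{t'}$ and $a_{t''}$ cancel in $s_{t''}-s_{t'}$. The real fiber over a break is connected, so any other component of the fibers over $t',t''$ lies in the annulus. It misses the arc of $L_\R$ crossing the annulus, and hence bounds a disc. Thus $\RR$ acts trivially.

Next, let $l$ be a section of $f_\R$. The set of $t$ for which $l(t)$ is outside the identity component of the real group is closed, as $\exp\l_\R$ is open. Away from the breaks it is also open, since there the identity components form a circle bundle. In particular, $\Sec^0$ has finite index in $\Sec$.

If $l\notin\Sec^0$, then either there are no breaks and $l$ is disjoint from $Y$, or the above set contains a break. In the latter case the real fiber over this break contains a loop that meets $L_\R$ once and misses $l$. For an additive fiber, take the real part of the irreducible component meeting $L$. For a split multiplicative one, choose a suitable arc between the nodes on each irreducible component. So $l$ and $L_\R$ differ in $H_1(X_\R;\Z/2)$. Therefore the kernel of $\Sec\to\Mod(X_\R)$ lies in $\Sec^0$.

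If $b=0$, then $Y$ is a cyclic union of annuli. It is a torus for even $d$ and a Klein bottle for odd $d$. The element $js_t$ adds $j[a_t]$ to $[L_\R]\in H_1(Y;\Z)$, and $[a_t]$ has infinite order or order $2$ respectively. So $\Sec^0/\RR$ acts faithfully.

If $b>0$, cut $Y$ along the circles $a_{t_i}$. Each piece contains an arc of $L_\R$ joining two distinct boundary circles. If a piece were an annulus, all the circles $a_t$ along this arc would be its cores, and all the breaks under the arc would be removable. Hence each piece has negative Euler characteristic, and $\epsilon=0$. Pass to the orientation cover if $Y$ is non-orientable. The lifts of the $a_{t_i}$ are essential and pairwise non-isotopic. None is isotopic to a lift of the second component of a fiber, since the former meet the preimage of $L_\R$ once and the latter miss it. If $\sum j_is_{t_i}$ acts trivially, the lifted product of twists is isotopic to the identity. Twists about disjoint, essential, pairwise non-isotopic circles generate a free abelian group \cite[Lemma 3.17]{FM}, so all $j_i$ vanish.
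\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Propositions \ref{exact} and \ref{kernel} give $\Coker\Psi=H_1(X^+)/o(\RR)=\Ob(X)$. By Lemma \ref{Lambda}, $\rk\L=\nu-2+b$, whence the formula for $k$.

It remains to show that $\Ker\Phi$ has no torsion if $d=1$. As $\RR$ is torsion-free, a torsion element $\sigma\in\Ker\Phi$ restricts on $\P^1_\R$ to $\exp\xi$, where a non-zero multiple of $\xi$ is a section of $\HH_\R$. Since $\l_\R$ is non-orientable, $\xi$ has a zero, and thus vanishes on an interval. Being algebraic, $\sigma$ is zero.
\end{proof}

\subsection{The case of irreducible fibers}
Now the breaks are the real cusps and the split nodes. A real cuspidal fiber has an annular neighborhood, so this break is removable. A split nodal fiber has a pair of pants as a neighborhood. In a zigzag, one of its boundary circles is capped by a disc, so the break is removable. Over a handle, the second component of the fiber is non-separating, so neither end is removable. Thus $b=2p$. Counting the $12d$ zeros of the discriminant gives $12d=2\nu+2p+2q$.

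\begin{lemma}\label{constant}
Let all fibers be irreducible. The group $\Mod^s(X_\R)$ has two generators if $X$ is hyperbolic. Otherwise it has $2p+1$ generators and cyclic torsion. The subgroup $\Mod^s(X_\R)\subset\Mod(X_\R)$ and the map $\Psi$ do not change under small variations of the real Weierstrass equation.
\end{lemma}

\begin{proof}
In the hyperbolic case $\Sec/\Sec^0=\Z/2$. Otherwise a section can leave the identity components only over the closed handles, because it avoids solitary nodes. So $\Sec/\Sec^0=(\Z/2)^p$. As in \cite[Section 5.6]{FK}, the generator for the $i$-th handle is a section $\Delta_i$ that makes half a turn before the handle, follows the 2-torsion point given by the smallest real root of $x^3+Ax+B$, and makes half a turn after the handle. Then $2\Delta_i$ is the sum of two elements $s_t$, one on each side of the handle. Hence $\Sec/\RR$ is generated by the $\Delta_i$, one $s_t$ over each handle, and one further $s_t$. Its rank is at least $2p$, so its torsion is cyclic.

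A smooth section, equivariant or of $f_\R$, extends to a family of sections of nearby surfaces, and the corresponding translations are isotopic. The groups being finitely generated, $\Psi$ is constant near $u_0$, and $\Mod^s$ can only grow. The handles persist and $p$ is constant. So the old and the new groups contain the same subgroup $\Sec^0/\RR$ with the same finite index, and they coincide.
\end{proof}

\section{Proof of Theorem \ref{cyclic}}\label{monodromy}
By Lemma \ref{constant}, we may assume that all singular fibers are nodal.

\subsection{The boundary relation}
For $\gamma\in H=H_1(F)$, put $T_\gamma(x)=x+(\gamma\cdot x)\gamma$. Over a regular $t\in\P^1_\R$, define a {\it frame} $(\alpha,\beta)$ by letting $\alpha=[a_t]$ and taking for $\beta$ the primitive anti-invariant class with $\alpha\cdot\beta>0$. If the real fiber has two components, then $\alpha\cdot\beta=1$. If it is connected, then $\alpha\cdot\beta=2$ and $\frac12(\alpha\pm\beta)$ is a basis of $H$.

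Unless $X$ is hyperbolic, choose $F$ real with connected real part. In its frame, the two matrices defining $w$ are those of $T_\beta$ and $T_\alpha$, and we regard $w$ as an automorphism of $H$. The following relation is a form of the factorizations used by Orevkov \cite{O} and by Degtyarev and Salepci \cite{DS}. We include a proof in order to identify the factors.

\begin{lemma}\label{relation}
There are primitive vectors $\gamma_1,\dots,\gamma_\nu\in H$ such that
$$\Ob(X)=H/\langle\gamma_1,\dots,\gamma_\nu\rangle,\qquad T_{\gamma_1}\cdots T_{\gamma_\nu}\,w=(-1)^d .$$
\end{lemma}

\begin{proof}
Identify the homology groups of the fibers along a path running just above the real line, and orient the circles $a_t$ continuously along $L_\R$.

Near a real node the fibers are $\C/(\Z+\Z\tau)$, where $e^{2\pi i\tau}$ is a real local coordinate. The real structure is $\zeta\mapsto\bar\zeta$ for a solitary node and $\zeta\mapsto-\bar\zeta$ for a split one. On the two-component side we may take $\tau$ imaginary, and the frame $(\alpha,\beta)$ is $\pm(1,\tau)$ or $\pm(\tau,-1)$ respectively. After passing above the node to the right, the primitive imaginary period is $2\tau+1$. After passing to the left, it is $2\tau-1$. Thus the frame on the connected side is
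$$(\alpha,\,2\beta\pm\alpha)\ \text{ for a solitary node},\qquad(2\alpha\mp\beta,\,\beta)\ \text{ for a split node},$$
with the upper signs at the right end of an interval.

Substitution shows that the frames $(\alpha',\beta')$ and $(\alpha'',\beta'')$ to the left and right of an interval satisfy $(\alpha'',\beta'')=T_\delta(\alpha',\beta')$. Here $\delta=\beta'$ for a handle, $\delta=\alpha'$ for a sphere, and $\delta=\alpha''-\alpha'$ for a zigzag. The last vector is $\alpha-\beta$ or $-\alpha-\beta$, hence primitive.

After a full turn the frame returns multiplied by $(-1)^d$. Therefore $\mu\,T_{\delta_j}\cdots T_{\delta_1}=(-1)^d$, where $\delta_1,\dots,\delta_j$ belong to the consecutive intervals and $\mu$ is the product of the twists about the $c$ vanishing cycles of the upper half-plane. Define $G_i$ by $G_1\cdots G_i=T_{\delta_i}\cdots T_{\delta_1}$. For a handle or a sphere, $G_i$ is the corresponding letter of $w$. Move the remaining letters to the left, starting from the last one, by means of $G_1\cdots G_i=T_{\delta_i}G_1\cdots G_{i-1}$. This gives the relation, with the vanishing cycles and the zigzag vectors as the $\gamma_i$. These are precisely the vectors killed in $\Ob(X)$. In the hyperbolic case the same argument applies with no intervals and $w=1$.
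\end{proof}

\subsection{The order of the obstruction group}
The two letters of $w$ freely generate $\Gamma(2)/\pm1$. If $\nu=0$, then $w$ is a non-empty positive word equal to $\pm1$, which is impossible. So $\nu\ge1$ and $\Ob(X)$ is cyclic. It is a deformation invariant by Lemma \ref{constant}.

\begin{proof}[Proof of {\rm(1)}]
Suppose that $n\ne1$. Then there are a prime $\ell$ and an epimorphism $\chi:H\to\Z/\ell$ killing all the $\gamma_i$. We construct a homomorphism of Rademacher type on the stabilizer $G\subset\operatorname{SL}(H)$ of $\Ker\chi$.

Consider the Farey tree. Its edges are the bases $\{\pm x,\pm y\}$ of $H$, and its vertices are the triples $\{\pm x,\pm y,\pm(x+y)\}$. The edges containing a primitive vector $\gamma$ form a line, which $T_\gamma$ shifts by one edge. An edge contains at most one pair $\pm\gamma\in\Ker\chi$. If it does, equip it with the unit length form directed along the shift $T_\gamma$. On the other edges take the zero form.

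The resulting 1-form is $G$-invariant. So its integral $\theta(g)$ from a point $z$ to $gz$ does not depend on $z$ and defines a homomorphism on $G$. We have $\theta(-1)=0$ and $\theta(T_{\gamma_i})=1$. By Lemma \ref{relation}, $w\in G$ and
$$\nu=-\theta(w)\le\operatorname{dist}(z,wz).$$
This excludes the hyperbolic case. Otherwise, let $z$ be the midpoint of the edge given by $\frac12(\alpha\pm\beta)$. The ends of this edge lie on the lines of $\alpha$ and of $\beta$, so each of $T_\alpha,T_\beta$ moves $z$ by at most $2$. Hence $6d-p-q\le2(p+q)$, that is, $p+q\ge2d$.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
If $n=0$, all the $\gamma_i$ coincide up to sign and $w=\pm T_{\gamma_1}^{-\nu}$ is parabolic. The three cusps of $\Gamma(2)$ correspond to $T_\alpha$, $T_\beta$, and $T_\alpha T_\beta$. Counting letters, we see that $\pm w$ is conjugate to $T_\alpha^q$, to $T_\beta^p$, or to $(T_\alpha T_\beta)^p$ with $p=q$. The first two are positive powers of a twist and cannot equal a negative one. In the third case, $T_\alpha T_\beta=-T_{(\alpha+\beta)/2}^{-4}$ gives $6d-2p=\nu=4p$, so $p=d$.

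By \cite[Theorem 1.3.3]{FK}, a rational surface $X_1$ with $p=q=1$ has $n=0$. Pull it back by a real rational function of degree $d$ that preserves the upper half-plane and is unramified over the singular values. The resulting surface has irreducible fibers, and its obstruction group maps onto $\Ob(X_1)=\Z$.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Let $g=T_{\gamma_1}\cdots T_{\gamma_\nu}$ and $N=\langle\gamma_1,\dots,\gamma_\nu\rangle$. Then $\det(g-1)=2-(-1)^d\tr w$, and this vanishes if $n=0$. If $n>0$, all the products $\gamma_i\cdot\gamma_j$ are divisible by $n$. So $(g-1)N\subset nN$, and $n^2$ divides the determinant. For $\nu=2$ we have $\det(g-1)=(\gamma_1\cdot\gamma_2)^2=n^2$, and $n\ne0$ by (2). Theorem \ref{general} then forces $k=0$, and $\L$ is torsion-free by Lemma \ref{Lambda}(3).
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{images}}\label{periods}
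Put $h=p_g$ and $m=10d-2=10h+8$, so that condition (iii) reads $rh<m$.

\subsection{Preparation}
Let $\mathcal W$ be the variety of complex pairs $(A,B)$ defining non-singular Weierstrass surfaces, and $U_\C\subset\mathcal W$ a ball with real part $U$. We have $\dim\mathcal W=m+4$, and the orbits of $\operatorname{GL}(2,\C)$, acting by substitution, have dimension $4$. The lattices $V$ form a variation of Hodge structure with Hodge numbers $(h,m,h)$.

The forms $\omega_j=t^j\,dt\wedge dx/y$, $0\le j<h$, are a basis of $H^{2,0}(X_u)$. For $v\in\R\L$ and a subspace $W\subset\R\L$, put
$$\Pi_u(v)=(i\,v\cdot\omega_j)_{0\le j<h}\in\C^h,\qquad\NL(W)=\{u\in U_\C\,|\,\Pi_u(W)=0\}.$$
The map $\Pi_u$ depends holomorphically on $u$. For $u\in U$ it takes values in $\R^h$, since $\conj^*\omega_j=\bar\omega_j$ and $\conj^*v=-v$. By Lemmas \ref{Lambda} and \ref{constant},
\begin{equation}\label{MWu}
\MW_\R(X_u)=\L\cap\Ker\Pi_u,\qquad\Phi_u=\Psi|_{\MW_\R(X_u)}.
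\end{equation}

The use of the Ax-Schanuel theorem in the next proposition follows the work on typical Hodge loci of Eterovi\'c and Scanlon \cite{ES} and of Khelifa and Urbanik \cite{KU}.

\begin{proposition}\label{dimension}
There is a dense open set $U'\subset U$ on which the period map has rank $m$ and such that
$$\codim_u\NL(W)\ge\min(h\dim W,\,m)$$
for every subspace $W\subset\R\L$ and every $u\in U'\cap\NL(W)$.
\end{proposition}

\begin{proof}
The infinitesimal Torelli theorem holds for $d\ge2$ and non-constant $j$-invariant \cite[Theorem 3.2]{Kl}. Hence the period map has rank $m$ on a dense Zariski open subset of $\mathcal W$.

The monodromy group has finite index in $\operatorname O(V)$. Indeed, $\mathcal W$ contains the non-singular members of the family $y^2=x^3+c_1x+t^{6d-1}+c_2t+c_3$, whose fiber $F_\infty$ is cuspidal. The complement of $L\cup F_\infty$ is the Milnor fiber of $y^2=x^3+t^{6d-1}$, and its second homology is $H^2(X,L\cup F_\infty)=V$. The family contains a morsification, so our monodromy group contains that of the singularity. By Ebeling's theorem \cite{E}, for an isolated surface singularity in $\C^3$ other than the hyperbolic ones, the latter group consists of all isometries that have real spinor norm $1$ and act trivially on the discriminant group. Our singularity is quasi-homogeneous, hence not hyperbolic.

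Thus the connected algebraic monodromy group is $\operatorname{SO}(V)$, and the compact dual $\check D$ of the period domain is the variety of isotropic $h$-planes in $V\otimes\C$. We apply the Ax-Schanuel theorem \cite[Theorem 1.1]{BT} in the following form. If $Z\subset\check D$ is an algebraic subvariety, any component of its preimage in $U_\C$ of codimension less than $\codim Z$ lies in a proper weak Mumford-Tate subvariety of $\mathcal W$. Such subvarieties come from orbits of normal subgroups of Mumford-Tate groups. Since $\operatorname{SO}(V)$ is almost simple, a proper one containing a Hodge-generic point lies in a fiber of the period map.

Let $u\in U$ be a Hodge-generic point at which the period map has rank $m$, and let $u\in\NL(W)$. Then $W$ is negative definite, so the isotropic $h$-planes orthogonal to $W$ form a subvariety of codimension $h\dim W$ in $\check D$. Each component of $\NL(W)$ through $u$ therefore has at least this codimension, or lies in a fiber of codimension $m$. So the inequality holds at $u$ for all $W$.

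Such points $u$ are dense in $U$, as the others lie in countably many proper analytic subsets of $U_\C$. The set of $u\in U$ at which the inequality fails for some $W$ is closed, by upper semicontinuity of the local dimension of $\NL(W)$ in $(u,W)$ and compactness of the Grassmannians.
\end{proof}

Recall that the real points of a complex analytic set of dimension $e$ form a set of real dimension at most $e$. So the same bound holds for the real codimension of $U'\cap\NL(W)$ in $U$.

\subsection{Adding one section}
\begin{lemma}\label{step}
Let $W,E\subset\R\L$ be subspaces with $W\cap E=0$, $\dim W=j$, and $(j+1)h\le m$. Let $M\subset U'\cap\NL(W)$ be a non-empty analytic submanifold of codimension $jh$ in $U$.
\begin{enumerate}
\item $\Pi_u|_E$ has rank $\min(h,\dim E)$ on a dense open subset of $M$.
\item If $\dim E>h$, there is an open cone $\mathcal C\subset\R\L$ meeting $E$ such that, for every $v\in\mathcal C$, the set $M\cap\NL(\R v)$ contains a non-empty analytic submanifold of codimension $h$ in $M$.
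\end{enumerate}
\end{lemma}

\begin{proof}
The rank $\rho$ of $\Pi_u|_E$ is locally constant on a dense open set. Restrict $M$ to an open set where it is constant, and suppose that $\rho<\dim E$. Then
$$I=\{(u,\lambda)\in M\times(E\sm0)\,|\,\Pi_u(\lambda)=0\}$$
is a manifold of dimension $\dim M+\dim E-\rho$. The fiber of $I\to E$ over $\lambda$ lies in $U'\cap\NL(W+\R\lambda)$. By Proposition \ref{dimension}, its dimension is at most $\dim M-h$. Hence the maximal rank of $I\to E$ is at least $\dim E-\rho+h$. It follows that $\rho=h$, which proves (1), and that $I\to E$ is a submersion at some point $(u,\lambda)$.

For each $\dot\lambda\in E$ there is thus a vector $\dot u\in T_uM$ with $(\partial_{\dot u}\Pi)(\lambda)=-\Pi_u(\dot\lambda)$. Since $\Pi_u(E)=\R^h$, the map $M\to\R^h$, $u'\mapsto\Pi_{u'}(\lambda)$, is a submersion at $u$. By the implicit function theorem, $u'\mapsto\Pi_{u'}(v)$ has a regular zero for all $v$ near $\lambda$, and so for their positive multiples.
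\end{proof}

\subsection{Sufficiency}
Assume (i)--(iii), and let $M_0\subset U'$ be a non-empty open set. Choose a basis $e_1,\dots,e_r$ of $\Z^r$ such that a non-zero multiple of $e_r$ lies in $\Ker\varphi$ if this kernel is non-zero. For $\iota$ as in (i), put $v_j=\iota(e_j)$ and let $W_j$ be the real span of $v_1,\dots,v_j$. For $j<r$ we have
$$\dim(W_j\cap\R K)\le\max(1,\rk\Ker\varphi)-1<k-h .$$

We modify $\iota$ step by step so as to obtain non-empty submanifolds $M_j\subset M_0\cap\NL(W_j)$ of codimension $jh$. Suppose that $M_j$ is constructed and $j<r$. A complement $E$ of $W_j\cap\R K$ in $\R K$ has dimension greater than $h$, so Lemma \ref{step} provides an open cone $\mathcal C$ meeting $\R K$. Since $\dim E\ge2$, the space $\R K$ is not contained in $W_{j+1}$. Hence there is a lattice vector $\kappa\in(K\cap\mathcal C)\sm W_{j+1}$.

Choose a linear form $\xi:\L\to\Z$ that vanishes on $v_1,\dots,v_j,\kappa$ and is positive on $v_{j+1}$. For a large integer $N$, consider the automorphism
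$$v\mapsto v+N\xi(v)\kappa$$
of $\L$. It preserves $\Psi$, fixes $v_1,\dots,v_j$, and sends $v_{j+1}$ into $\mathcal C$. Composing $\iota$ with it, we keep (i) and obtain $M_{j+1}\subset M_j$.

At the end, $M_r$ has codimension $rh<m$. For each $v\in\L\sm W_r$, the set $U'\cap\NL(W_r+\R v)$ has greater codimension, by Proposition \ref{dimension}. So for almost all $u\in M_r$,
$$\MW_\R(X_u)=\L\cap W_r=\iota(\Z^r),$$
and $X_u$ realizes $\varphi$ by (\ref{MWu}). An isomorphism class of surfaces lies in countably many fibers of the period map. These have codimension $m$ in $U'$, and so meet $M_r$ in a set of measure zero. Thus we obtain uncountably many classes.\qed

\subsection{Necessity}\label{necessity}
Condition (i) is necessary by (\ref{MWu}).

By Lemma \ref{step}(1) with $W=0$, the kernel of $\Pi_u|_{\R K}$ has dimension $\max(0,k-h)$ on a dense open set $U''\subset U'$. If (ii) fails and $\Ker\varphi\ne0$, no point of $U''$ realizes $\varphi$.

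If (ii) fails and $\Ker\varphi=0$, then $k\le h$. In this case we show that $\{u\,|\,g\in\Im\Phi_u\}$ is nowhere dense for every non-trivial $g=\Psi(v)$. Near a point where $\Pi_u|_{\R K}$ is injective, the equation $\Pi_u(v+\kappa)=0$ bounds $\kappa\in K$. So locally in $U''$ the set in question is a finite union of loci $\NL(\R(v+\kappa))$. Each has positive codimension, since $v+\kappa\ne0$.

If (iii) fails, then for each of the countably many rational subspaces $W$ of dimension $r$, the set $\NL(W)$ has dimension at most $4$ at the points of $U'$. It is locally invariant under $\operatorname{GL}(2,\C)$. Hence $U'\cap\NL(W)$ is covered by countably many orbits.\qed

\subsection{Proof of Corollary \ref{images}}
In (1), only the density remains to be proved. Write $g=\Psi(v)$ and apply Theorem \ref{main} to the restriction of $\Psi$ to the saturation of $\Z v$.

For (2) and (3), lift a minimal non-empty system of generators of $\Im\Psi$ to non-zero vectors of $\L$, and let $\varphi$ be the restriction of $\Psi$ to the saturation of their span. If $X$ is hyperbolic, then $r\le2\le k-h$. Otherwise $r\le2p+1$ and $\rk\Ker\varphi\le1$, by Lemma \ref{constant}. In case (2), Theorems \ref{general} and \ref{cyclic} show that $\Psi$ is surjective and $k\ge4d-2>h$, while $r\le9$. In case (3) they show that $p\le8$, so $r\le17$. Conditions (i)--(iii) hold in each case.\qed

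\section{Proof of Theorem \ref{pointwise}}\label{individual}
\subsection{Transversality in the presence of many ovals}
The surface $X$ is a double cover of the Hirzebruch surface $\Sigma=\mathbb F_{2d}$, branched along the exceptional section $C_0$ and the curve $C=\{x^3+Ax+B=0\}$. Over each handle or sphere lies an oval of $C_\R$. Below we represent a Hodge class by a form with poles on a canonical divisor, a device from Noether-Lefschetz theory (cf.\ \cite{V}).

\begin{lemma}\label{transversal}
Let $p+q>4d-8$, and let $\lambda\in\R K$ be a non-zero class of type $(1,1)$ on $X$. Then the map $U\to\R^h$, $u\mapsto\Pi_u(\lambda)$, is a submersion at $u_0$.
\end{lemma}

\begin{proof}
First, the Kodaira-Spencer map of $\mathcal W$ is onto the part of $H^1(T_X)$ invariant under $y\mapsto-y$. This part is $H^1(T_\Sigma(-\log(C_0+C)))$. The sheaf $T_\Sigma(-\log C_0)$ is an extension of the pullback of $T_{\P^1}$ by $T_{\Sigma/\P^1}(-C_0)$. These have direct images $\mathcal O(2)$ and $\mathcal O\oplus\mathcal O(2d)$ and no higher ones, so $H^1(T_\Sigma(-\log C_0))=0$. Hence all invariant classes come from $H^0(N_{C/\Sigma})$, that is, from varying $C$ in its linear system. Such variations reduce to Weierstrass form.

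Suppose that the lemma fails. Then there is a form $\omega=P(t)\,dt\wedge dx/y$, with $P\ne0$ real of degree at most $d-2$, such that $\lambda\cdot(\vartheta\lrcorner\,\omega)=0$ for all invariant $\vartheta\in H^1(T_X)$. The same holds for anti-invariant $\vartheta$, because $y\mapsto-y$ changes the signs of both $\lambda$ and $\omega$. By Serre duality, $\lambda\otimes\omega=0$ in $H^1(\Omega^1_X\otimes\Omega_X^2)$.

Let $\eta$ be a closed $(1,1)$-form representing $\lambda$, and let $Z$ be the divisor of $\omega$, which is a sum of fibers. We get $\eta=\bar\partial\zeta$ outside $Z$, for a $(1,0)$-form $\zeta$ such that $\zeta\otimes\omega$ is smooth on $X$. The form $\eta-d\zeta=-\partial\zeta$ is closed of type $(2,0)$. So it is holomorphic outside $Z$, and its poles are bounded by $2Z$. Thus on $X\sm Z$ the class $\lambda$ is represented by
$$\frac{Q(t)}{P(t)^2}\,\frac{dt\wedge dx}y,\qquad\deg Q\le3(d-2).$$

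Let $J$ be the closure of a handle or a sphere interval; we may assume that $\infty$ lies in none of them. Elements of $\RR$ are represented by sections vanishing over $J$. By Proposition \ref{kernel}, elements of $K$ therefore restrict to zero in $H^1(J;\HH)$. Hence $\lambda$ restricts to zero on $f^{-1}(J)$. If $P$ has no zero on $J$, integrate over the 2-sphere that covers the disc $D_J$ bounded by the oval. We obtain
$$\iint_{D_J}\frac{Q(t)}{P(t)^2}\,\frac{dt\,dx}{\sqrt{|x^3+Ax+B|}}=0,$$
so both the real and the imaginary part of $Q$ have a zero on $J$.

The intervals $J$ are disjoint, and at least $p+q-(d-2)>3(d-2)$ of them contain no zero of $P$. Hence $Q=0$. Then $\lambda$ vanishes on $X\sm Z$ and is a multiple of $F$. As $\lambda\cdot L=0$, we get $\lambda=0$, a contradiction.
\end{proof}

\subsection{End of the proof}
Suppose that $\Pi_{u_0}|_{\R K}$ is injective. As in Section \ref{necessity}, only finitely many lifts of a given $g$ are algebraic at some point near $u_0$. Their loci are closed, so $g$ is realized arbitrarily close to $u_0$ if and only if it is realized at $u_0$.

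Now let $\lambda\in\R K$ be a non-zero $(1,1)$-class, and let $g=\Psi(v)$. If $k>h$, we apply Corollary \ref{images}(1). If $k\le h$, then $p+q\ge6d-3-k\ge5d-2$, and Lemma \ref{transversal} applies. So for each neighborhood of $u_0$ there is an open cone around $\lambda$ each of whose vectors is of type $(1,1)$ at some real point of this neighborhood. The cone contains some $\kappa\in K$, and hence $v+N\kappa$ for large $N$. This is the required real section. By (\ref{MWu}), no class outside $\Im\Psi$ is realized.\qed

\section{Concluding remarks}
\subsection{New obstruction groups}
There are $M$-surfaces with $(p,q)=(5d-1,d-1)$ for every $d$, see \cite{BM}. For $d=2$ we have $\tr w=-34$, so the K3 surface with a component of genus $10$ and one sphere has $\Ob(X)=\Z/6$. For $d\ge2$ these words $w$ lie in distinct hyperbolic conjugacy classes of $\Gamma(2)/\pm1$. Only finitely many such classes have bounded trace, so $n$ tends to infinity with $d$.

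With reducible fibers the group need not be cyclic. The rational surface $y^2=x^3+t^2x$ has two real fibers of type $I_0^*$, with $\nu=0$ and $\Ob(X)=\Z^2$.

\subsection{What remains open}
The proof of Theorem \ref{main} applies to any homomorphism defined on $\L$ in place of $\Psi$. For the zero map, it shows that a real Mordell-Weil rank $r\ge1$ is ubiquitous if and only if
$$r\le\min(5d-1+p-q,\ 10+7/p_g).$$
We do not classify the representations that occur only on nowhere dense sets or for countably many surfaces. In particular, the question of \cite[Section 10.5]{FK}, whether the maximal real and complex ranks agree for each $p_g$, is not answered here. Base curves of positive genus are not treated either.

\begin{thebibliography}{BM}
\bibitem[BT]{BT} {\sc B.~Bakker, J.~Tsimerman,} {\em The Ax-Schanuel conjecture for variations of Hodge structures.} Invent. Math. 217 (2019), 77--94.

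\bibitem[Be]{Be} {\sc O.~Benoist,} {\em Sums of three squares and Noether-Lefschetz loci.} Compos. Math. 154 (2018), 1048--1065.

\bibitem[BM]{BM} {\sc F.~Bihan, F.~Mangolte,} {\em Topological types of real regular Jacobian elliptic surfaces.} Geom. Dedicata 127 (2007), 57--73.

\bibitem[C]{C} {\sc D.~Cox,} {\em The Noether-Lefschetz locus of regular elliptic surfaces with section and $p_g\ge2$.} Amer. J. Math. 112 (1990), 289--329.

\bibitem[DS]{DS} {\sc A.~Degtyarev, N.~Salepci,} {\em Products of pairs of Dehn twists and maximal real Lefschetz fibrations.} Nagoya Math. J. 210 (2013), 83--132.

\bibitem[E]{E} {\sc W.~Ebeling,} {\em An arithmetic characterisation of the symmetric monodromy groups of singularities.} Invent. Math. 77 (1984), 85--99.

\bibitem[ES]{ES} {\sc S.~Eterovi\'c, T.~Scanlon,} {\em Likely intersections.} arXiv:2211.10592.

\bibitem[FL]{FL} {\sc B.~Farb, E.~Looijenga,} {\em The smooth Mordell-Weil group and mapping class groups of elliptic surfaces.} arXiv:2403.15960.

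\bibitem[FM]{FM} {\sc B.~Farb, D.~Margalit,} {\em A Primer on Mapping Class Groups.} Princeton University Press (2012).

\bibitem[FK]{FK} {\sc S.~Finashin, V.~Kharlamov,} {\em The real Mordell-Weil group of rational elliptic surfaces and real lines on del Pezzo surfaces of degree $K^2=1$.} arXiv:2409.01202.

\bibitem[KU]{KU} {\sc N.~Khelifa, D.~Urbanik,} {\em Existence and density of typical Hodge loci.} arXiv:2303.16179.

\bibitem[Kl]{Kl} {\sc R.~Kloosterman,} {\em Infinitesimal Torelli for elliptic surfaces revisited.} J. Pure Appl. Algebra 226 (2022); arXiv:2007.10207.

\bibitem[Mo]{Mo} {\sc M.~Morariu,} {\em A smooth Shioda-Tate isomorphism for elliptically fibered 4-manifolds.} arXiv:2611.05177.

\bibitem[O]{O} {\sc S.~Orevkov,} {\em Riemann existence theorem and construction of real algebraic curves.} Ann. Fac. Sci. Toulouse Math. 12 (2003), 517--531.

\bibitem[P]{P} {\sc J.-Y.~Park,} {\em Analytically dense Mordell-Weil rank jumps on elliptic surfaces via transverse realization.} arXiv:2601.15543.

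\bibitem[SS]{SS} {\sc M.~Sch\"utt, T.~Shioda,} {\em Mordell-Weil Lattices.} Springer (2019).

\bibitem[V]{V} {\sc C.~Voisin,} {\em Sur le lieu de Noether-Lefschetz en degr\'es 6 et 7.} Compositio Math. 75 (1990), 47--68.
\end{thebibliography}
\end{document}
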